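\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Forb}{\mathrm{Forb}}

\begin{document}

\title{A short count of hypergraphs without linear cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C^r_k$ denote the $r$-uniform linear cycle with $k$ edges. Balogh, Narayanan and Skokan showed that for fixed $r,k\ge 3$, there are $2^{O(n^{r-1})}$ $r$-uniform hypergraphs on $n$ vertices with no copy of $C^r_k$. We give a short, self-contained proof of their theorem, with the explicit bound $2^{12kn^{r-1}}$ for all $r,k\ge3$ and all $n$. The proof uses only greedy arguments; it needs no container theorem, no supersaturation and no estimate for the Tur\'an number.
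\end{abstract}
\maketitle

\section{Introduction}
How many graphs on $n$ vertices avoid a given graph $H$? When $H$ is not bipartite, Erd\H{o}s, Frankl and R\"odl~\cite{EFR} found the logarithm of this number asymptotically. The bipartite case is harder, and cycles have long served as its test case, from the work of Kleitman and Winston~\cite{KW} to that of Morris and Saxton~\cite{MS}.

Our subject is the same question for $r$-uniform hypergraphs, or \emph{$r$-graphs}. Let $\Forb_r(n,H)$ be the set of $r$-graphs on $[n]=\{1,\dots,n\}$ with no copy of the $r$-graph $H$, and let $\ex_r(n,H)$ be the largest number of edges in a member of this set. Counting the subgraphs of one extremal example, and then all $r$-graphs with few enough edges, gives
\begin{equation}\label{triv}
2^{\ex_r(n,H)}\le|\Forb_r(n,H)|\le 2^{O(\ex_r(n,H)\log n)}.
\end{equation}
If $H$ is not $r$-partite, the exponent on the left is asymptotically correct, by a theorem of Nagle, R\"odl and Schacht~\cite{NRS}. If $H$ is $r$-partite, the first task is to decide whether the logarithm on the right is needed.

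Linear cycles are a basic family of $r$-partite examples. For $r,k\ge3$, the \emph{linear cycle} $C^r_k$ is obtained from the graph cycle of length $k$ by adding $r-2$ new vertices to each edge, no new vertex being used twice. Here $\ex_r(n,C^r_k)=\Theta(n^{r-1})$; see~\cite{FF,FJ,KMV}. Mubayi and Wang~\cite{MW} conjectured that the logarithm in~\eqref{triv} can be removed for every linear cycle, and proved this for $r=3$ and even $k$ using canonical Ramsey theory. For $r\ge4$, Han and Kohayakawa~\cite{HK} reduced it to $\log\log n$. The conjecture was proved by Balogh, Narayanan and Skokan~\cite{BNS}. We give a new proof of their theorem, in the following explicit form.

\begin{theorem}\label{main}
For all integers $r,k\ge3$ and $n\ge1$, we have
\[|\Forb_r(n,C^r_k)|\le 2^{12kn^{r-1}}.\]
\end{theorem}

The idea is to choose, in a $C^r_k$-free $r$-graph $G$, a maximal family $M$ of edges no two of which share $r-1$ vertices. Every edge of $G$ then contains one of the $(r-1)$-sets covered by $M$. For $r\ge4$ there are only $O(n^{r-2})$ such sets, so once they are known, only $O(n^{r-1})$ candidates remain for the edges of $G$. For $r=3$ we reach the same conclusion by also recording, for each vertex, its neighbourhood and the vertex set of a maximal matching in its link.

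Let us compare this with earlier work. The proof in~\cite{BNS} establishes a balanced supersaturation theorem and then iterates the hypergraph container theorem of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. Ferber, McKinley and Samotij~\cite{FMS} recovered the result from a general counting theorem. The sharper estimate $2^{(1+o(1))\ex_r(n,C^r_k)}$ is due to Jiang and Longbrake~\cite{JL} for $r\ge5$, and to Balogh, Garcia and Methuku~\cite{BGM} for all $r,k\ge3$. These three papers also rely on balanced supersaturation and containers, apart from the case $r=k=3$ in~\cite{BGM}. We keep the principle, going back to~\cite{KW}, that a short record of $G$ should confine its edges to a small set. However, we write that set down in one step, and to bound its size we need to find only one cycle.

Some of our ingredients are borrowed. Proposition~\ref{prune} is standard. Proposition~\ref{four} is proved by combining the cycle-building argument of Kostochka, Mubayi and Verstra\"ete~\cite[Lemma~3.2]{KMV} with the usual sunflower step of the delta-system method (see~\cite{FF,FJ}); a version with the bound $o(n^{r-1})$ appears in~\cite[Section~3.3]{KMV}. The closest precedent we know for our record when $r=3$ is the treatment of $C^3_3$ in~\cite{BGM}, where the edges through pairs of large degree are encoded by a graph together with one set of vertices for each vertex.

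Section~\ref{s:prelim} contains notation and two simple facts. We prove two bounds for packings in Section~\ref{s:pack}, deduce Theorem~\ref{main} in Section~\ref{s:proof}, and close with a question in Section~\ref{s:conc}.

\section{Preliminaries}\label{s:prelim}
We identify a hypergraph with its set of edges, and abbreviate $\{x,y\}$ and $\{x,y,z\}$ to $xy$ and $xyz$. The \emph{degree} of a set of vertices is the number of edges containing it. The \emph{shadow} $\partial G$ of an $r$-graph $G$ is the family of $(r-1)$-sets of positive degree. The \emph{link} of a vertex $v$ in a $3$-graph $G$ is the graph $\{xy: vxy\in G\}$.

Call an $r$-graph a \emph{packing} if no two of its edges share $r-1$ vertices. An edge of $G$ that contains no member of $\partial M$ lies outside the packing $M\subset G$ and can be added to it, so we have the following.

\begin{proposition}\label{maximal}
If $M$ is a maximal packing in an $r$-graph $G$, then every edge of $G$ contains a member of $\partial M$.\qed
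\end{proposition}

We also need to pass to subgraphs with large degrees.

\begin{proposition}\label{prune}
Let $d,j\ge1$ be integers. A hypergraph with $N$ vertices and more than $d\binom Nj$ edges has a nonempty subgraph in which every $j$-set has degree either zero or greater than $d$.
\end{proposition}
\begin{proof}
While some $j$-set has degree between $1$ and $d$, delete the edges containing it. No $j$-set is used twice, so at most $d\binom Nj$ edges are deleted.
\end{proof}

\section{Bounds for packings}\label{s:pack}
Fix $k\ge3$. We first show that for $r\ge4$, a packing with no copy of $C^r_k$ is small.

\begin{proposition}\label{four}
For $r\ge4$, every $C^r_k$-free $r$-uniform packing $M$ on $[n]$ has at most $k(r-1)\binom n{r-2}$ edges.
\end{proposition}
\begin{proof}
Suppose not, and put $d=k(r-1)$. By Proposition~\ref{prune}, there is a nonempty $F\subset M$ in which every $(r-2)$-set has degree zero or greater than $d$. Let $\Gamma$ be the graph of all pairs that lie in an edge of $F$.

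\begin{claim}\label{avoid}
If $xy\in\Gamma$ and $S$ is a set of at most $d$ vertices, then some edge $e\in F$ contains $x$ and $y$ and has no other vertex in $S$.
\end{claim}
\begin{proof}
Choose $e\in F$ containing $x$ and $y$ with $|e\cap S|$ as small as possible, and suppose that $e\cap S$ contains some $z\notin\{x,y\}$. As $r\ge4$, there is an $(r-2)$-set $\sigma$ with $\{x,y\}\subset\sigma\subset e\setminus\{z\}$. More than $d$ edges of $F$ contain $\sigma$, and they are pairwise disjoint outside $\sigma$ because $F$ is a packing. So one of them has no vertex in $S\setminus\sigma$. It meets $S$ in fewer vertices than $e$ does, a contradiction.
\end{proof}

Any edge of $F$ gives a triangle in $\Gamma$. Given a cycle of length less than $k$ in $\Gamma$ and an edge $xy$ of it, Claim~\ref{avoid} gives a common neighbour of $x$ and $y$ off the cycle, which we may insert between them. Hence $\Gamma$ contains a cycle of length $k$. Now use Claim~\ref{avoid} to extend the $k$ edges of this cycle to edges of $F$, one at a time, taking $S$ to consist of the vertices of the cycle and all vertices added so far. This is possible since $|S|\le k+k(r-2)=d$ throughout. The result is a copy of $C^r_k$ in $M$, a contradiction.
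\end{proof}

For $r=3$, a $C^3_k$-free packing need not have $O(n)$ edges. We use instead a linear bound on the part of its shadow that is relevant to a single vertex.

\begin{proposition}\label{three}
Let $G$ be a $C^3_k$-free $3$-graph on $[n]$, let $M\subset G$ be a packing, and let $v\in[n]$. Let $X=\{x: vx\in\partial G\}$, and let $Y\subset X$ be the vertex set of a matching in the link of $v$. Then at most $(12k-17)n$ pairs $(x,y)\in X\times Y$ satisfy $xy\in\partial M$.
\end{proposition}
\begin{proof}
For $y\in Y$, let $y'$ be its partner in the matching, so that $vyy'\in G$. For $xy\in\partial M$, let $m(xy)$ be the third vertex of the unique edge of $M$ containing $xy$. Since $M$ is a packing, the map $w\mapsto m(xw)$ is injective for each fixed vertex $x$.

Form a bipartite graph $B$ between disjoint copies of $X$ and $Y$ by joining $x\in X$ to $y\in Y$ if
\[xy\in\partial M\quad\text{and}\quad m(xy)\ne y'.\]
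For each $y$, the second condition excludes at most one $x$. Put $d=3(2k-3)$, so that $2d+1=12k-17$. If the proposition fails, then $B$ has more than $2dn$ edges and at most $2n$ vertices. By Proposition~\ref{prune} with $j=1$, it has a nonempty subgraph $B'$ of minimum degree greater than $d$.

Put $v_0=v$. We shall choose a path $v_1,\dots,v_{k-1}$ in $B'$, and vertices $u_1,\dots,u_{k-1}$ with $v_{i-1}u_iv_i\in G$, so that all the $v_i$ and $u_i$ are distinct elements of $[n]$. Take $v_1$ on the $Y$-side of $B'$ if $k$ is even and on the $X$-side if $k$ is odd; this ensures that $v_{k-1}$ will be on the $Y$-side. As $Y\subset X$, in either case there is a vertex $u_1$ with $v_0u_1v_1\in G$.

Suppose that $1\le i\le k-2$ and that we have chosen $S=\{v_0,u_1,v_1,\dots,u_i,v_i\}$, so that $|S|\le2k-3$. We want a neighbour $w$ of $v_i$ in $B'$ such that
\begin{enumerate}
\item $w\notin S$,
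\item $m(v_iw)\notin S$, and
\item if $i=k-2$, then $w'\notin S$.
\end{enumerate}
The maps $w\mapsto w$, $w\mapsto m(v_iw)$ and $w\mapsto w'$ are injective, so these conditions rule out at most $3|S|\le d$ neighbours. Thus a suitable $w$ exists, and we set $v_{i+1}=w$ and $u_{i+1}=m(v_iw)$.

Finally, put $u_k=v_{k-1}'$. This vertex differs from its partner $v_{k-1}$, from $u_{k-1}=m(v_{k-2}v_{k-1})$ by the definition of $B$, and from all the earlier vertices by the third condition. Hence the edges
\[v_0u_1v_1,\quad v_1u_2v_2,\quad\dots,\quad v_{k-2}u_{k-1}v_{k-1},\quad v_{k-1}u_kv_0\]
form a copy of $C^3_k$ in $G$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{s:proof}
It remains to say what we record about a $C^r_k$-free $r$-graph, and to count.

\begin{proof}[Proof of Theorem~\ref{main}]
For each $G\in\Forb_r(n,C^r_k)$, fix a maximal packing $M\subset G$.

Suppose first that $r\ge4$. We record $\partial M$, for which there are at most $2^{n^{r-1}}$ possibilities. The record determines the family $K$ of all $r$-subsets of $[n]$ that contain a member of $\partial M$. We have $G\subset K$ by Proposition~\ref{maximal}, and Proposition~\ref{four} gives
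\[|K|\le n|\partial M|= nr|M|\le\frac{r(r-1)}{(r-2)!}\,kn^{r-1}\le 6kn^{r-1}.\]
So each record arises from at most $2^{6kn^{r-1}}$ choices of $G$, and
\[|\Forb_r(n,C^r_k)|\le 2^{n^{r-1}}\cdot2^{6kn^{r-1}}\le2^{12kn^{r-1}}.\]

Now let $r=3$. For each $v\in[n]$, let $X_v=\{x:vx\in\partial G\}$, and let $Y_v$ be the vertex set of a maximal matching in the link of $v$. We record $\partial M$ and all the sets $X_v$ and $Y_v$, for which there are at most $2^{3n^2}$ possibilities in total. The record determines the family
\[K=\{vxy: v\in[n],\ x\in X_v,\ y\in Y_v,\ xy\in\partial M\},\]
and $|K|\le(12k-17)n^2$ by Proposition~\ref{three}. By Proposition~\ref{maximal}, any edge of $G$ can be written as $vxy$ with $xy\in\partial M$. Both $x$ and $y$ lie in $X_v$, and at least one of them lies in $Y_v$ since the matching is maximal. Hence $G\subset K$, and
\[|\Forb_3(n,C^3_k)|\le2^{3n^2}\cdot2^{(12k-17)n^2}\le2^{12kn^2}.\qedhere\]
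\end{proof}

\section{Conclusion}\label{s:conc}
For fixed $r$, the linear dependence on $k$ in Theorem~\ref{main} is best possible. Indeed, the $r$-sets meeting a fixed set of $\lfloor(k-1)/2\rfloor$ vertices contain no copy of $C^r_k$, since each vertex lies in at most two edges of a linear cycle. Our argument does not give the sharp exponent $(1+o(1))\ex_r(n,C^r_k)$ of~\cite{JL,BGM}. For $r\ge4$, only $2^{O(n^{r-2}\log n)}$ records actually occur, so the loss comes from the size of $K$. It would be interesting to know whether an equally direct encoding gives the sharp exponent for all $r$, and in particular for $r=3$.

\end{document}
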